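# A short proof of the Morse index bounds in the viscosity method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michelat's theorem provides min-max critical points of $F+\sigma^2G$ that satisfy both Struwe's entropy condition and the expected Morse index bounds, for five types of min-max families. We prove it at a fixed value of $\sigma$, using one pseudo-gradient flow and two explicit local moves. The functional is never perturbed, and degenerate critical points need no separate treatment. The proof also removes Michelat's energy bound and, for the upper index bound, the Hilbert and Fredholm hypotheses.

## 1. Statements

Let $X$ be a complete $C^2$ Finsler manifold, let $F,G\in C^2(X,[0,\infty))$, and put $F_\sigma=F+\sigma^2G$. For a family $\mathscr A$ of subsets of $X$, define the width
$$\beta(\sigma)=\inf_{A\in\mathscr A}\ \sup_A F_\sigma .$$
We consider the five types of $d$-dimensional families in [M, §2.2]. Each has a *boundary* $B\subset X$.

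* **I. Homotopic** ("admissible" in [M]). We are given compact metric spaces $P_i$ with $\mathcal H^{d+1}(P_i)=0$, such as Lipschitz $d$-manifolds or $d$-dimensional polyhedra. We are also given continuous maps $h_i:P_i^0\to X$ on closed subsets $P_i^0\subset P_i$. The members are the images of the continuous extensions $P_i\to X$ of $h_i$, or of those in prescribed homotopy classes rel $P_i^0$. Here $B=\bigcup h_i(P_i^0)$.
* **II. Dual.** We are given sets $C_i\subset X$ and, for each $i$, some continuous maps $C_i\to\mathbb R^d$. Call their continuous extensions to $X$ the *$i$-test maps*. A set $A$ is a member if, for some $i$, every $i$-test map has a zero on $A$. Here $B=\bigcup C_i$.
* **III. Co-dual.** The members are those members of a dual family that have Hausdorff dimension less than $d+1$.
* **IV. Homological.** We are given a compact set $B$ and a class $0\ne\alpha\in H_d(X,B)$. The members are the compact sets $A\supset B$ such that $\alpha$ comes from $H_d(A,B)$.
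* **V. Cohomological.** We are given $0\neq\alpha\in H^d(X)$. The members are the compact sets $A$ with $\alpha|_A\ne0$. Here $B=\emptyset$.

Homology and cohomology are singular, with arbitrary coefficients. In types II and III one may also require the members to be compact; the proof covers both conventions.

At a critical point, $\operatorname{Ind}$ is the supremum of the dimensions of subspaces on which the Hessian is negative definite, and $\operatorname{Null}$ is the dimension of its kernel. The *large index* $\operatorname{Ind}^*$ is the least codimension, possibly infinite, of a closed subspace on which the Hessian is coercive.

**Theorem 1.** *Let $\mathscr A$ be of one of the types I–V. Let $\sigma>0$ be a point at which $\beta$ is differentiable. Assume that $F_\sigma$ satisfies the Palais–Smale condition at level $\beta(\sigma)$, and that*
$$\sup_BF<\beta(\sigma)-\tfrac12\sigma\beta'(\sigma).\tag{1}$$
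*Then $F_\sigma$ has a critical point $x$ with*
$$F_\sigma(x)=\beta(\sigma),\qquad \partial_\sigma F_\sigma(x)\le\beta'(\sigma),$$
*and with*
$$\begin{cases}\operatorname{Ind}(x)\le d&\text{in type I},\\ d\le\operatorname{Ind}^*(x)&\text{in type II},\\ \operatorname{Ind}(x)\le d\le \operatorname{Ind}^*(x)&\text{in types III, IV, V}.\end{cases}\tag{2}$$

**Corollary 2 (Michelat's theorem).** *Let $\mathscr A$ be of one of the types I–V, with finite widths. Assume:*

* **(PS)** *For each $\sigma>0$, $F_\sigma$ satisfies the Palais–Smale condition at positive levels.*
* **(Fr)** *There is a Hilbert manifold $Y\hookrightarrow X$ containing every critical point $x$ of every $F_\sigma$, $\sigma>0$. At each such point, $T_xY$ embeds continuously and densely in $T_xX$, and the Hessian is represented on $T_xY$ by a Fredholm operator.*
* **(NT)** *$\beta(0)>\sup_BF$, which is read as $\beta(0)>0$ if $B=\emptyset$.*

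*Then there are $\sigma_k\downarrow0$ and critical points $x_k$ of $F_{\sigma_k}$ such that*
$$F_{\sigma_k}(x_k)=\beta(\sigma_k),\qquad \partial_\sigma F_{\sigma_k}(x_k)\le\frac1{\sigma_k\log\frac1{\sigma_k}\,\log\log\frac1{\sigma_k}},$$
*and (2) holds with $\operatorname{Ind}+\operatorname{Null}$ in place of $\operatorname{Ind}^*$. A single sequence $\sigma_k$ serves any finite number of families. Hypothesis (Fr) is needed only for the lower index bound.*

This is [M, Theorem 1.1] without its "energy bound" hypothesis. The printed statement needs some corrections, without which it is false. For instance, the nullity is omitted in type II, and the families are placed in $Y$ while the Palais–Smale condition is assumed on $X$. Section 5 gives counterexamples that justify our formulation. It also proves the result for families in $Y$ under the compatibility assumption that [M] uses implicitly.

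### Previous work

For a single functional, the index bounds are due to Lazer–Solimini [LS], Viterbo [V], Solimini [So] and Ghoussoub [Gh]. The entropy bound alone comes from Struwe's monotonicity trick [St]; see [J, MR].

Michelat [M] combined the two. He first treats nondegenerate functionals, using a Morse lemma uniform in $\sigma$ and the Lazer–Solimini surgery. He then builds Marino–Prodi perturbations piecewise in $\sigma$ by the Sard–Smale theorem, proves the entropy estimate again for the perturbed widths, and passes to the limit. I know of no other proof for all five types.

Arguments without perturbation are known in other settings.

* Fang and Ghoussoub [FG] obtain approximate index information on Palais–Smale sequences in the Hilbert setting, assuming Hölder continuous first and second derivatives.
* Borthwick, Chang, Jeanjean and Soave [BCJS] combine this with the monotonicity trick. They obtain the upper bound for homotopic families on a constraint in Hilbert space.
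* Cheng and Zhou [CZ] combine monotonicity with an upper index bound for a particular geometric functional, using a deformation inspired by Marques–Neves [MN]. See also Gao–Zhu [GZ].

### What is new

The proof below treats all five types and both bounds with two lemmas. It uses no Morse lemma, Sard–Smale theorem, perturbation or earlier index theorem. The organising idea is to track only the part of a competitor that reaches the min-max level. Neighbourhoods of points of the wrong index can then be discarded one at a time, each in a single chart, with no uniformity between charts. Theorem 1 is also stronger than Corollary 2, since it applies at every point of differentiability satisfying (1).

Several ingredients are borrowed. Lemma 3 is Struwe's trick, essentially in Jeanjean's form [J]. Pushing along a nowhere vanishing field of negative directions comes from [FG] and [MN]. The second local move combines Lyapunov–Schmidt reduction with the idea from [LS] of discarding a low-dimensional piece.

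Besides textbook analysis and topology, we use two foundational results of Palais.

* **[P1]** The Finsler distance induces the topology of $X$. Small closed coordinate balls are closed in $X$, and on them the distance is bi-Lipschitz equivalent to the norm. On a complete Finsler manifold, a bounded locally Lipschitz vector field has a global, locally Lipschitz flow.
* **[P2]** For every metrizable Banach manifold $O$, there are a simplicial complex $L$ and maps $O\to L\to O$ whose composite is homotopic to the identity.

## 2. Proof of Theorem 1

Write
$$f=F_\sigma,\qquad c=\beta(\sigma),\qquad\gamma=\frac{\beta'(\sigma)}{2\sigma},\qquad b=\sup_BF,$$
so that (1) reads $b+\sigma^2\gamma<c$. We look for a point satisfying (2) in
$$K=\{x:\ Df(x)=0,\ f(x)=c,\ G(x)\le\gamma\}.$$
This set is compact by the Palais–Smale condition. It misses $\overline B$, because $F\ge c-\sigma^2\gamma>b$ on $K$.

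All five types have the following invariance property.

**(D)** *If $A\in\mathscr A$, and $\phi:X\to X$ is locally Lipschitz and homotopic to the identity rel $\overline A\cap\overline B$, then $\phi(A)\in\mathscr A$.*

In types I, IV and V this is homotopy invariance. In types II and III, let $i$ be an index for which $A$ is a member, and let $h$ be an $i$-test map. By Tietze's theorem, some $i$-test map equals $h\circ\phi$ on $\overline A$ and $h$ on $\overline B$. It has a zero on $A$, so $h$ has a zero on $\phi(A)$. Finally, locally Lipschitz maps do not increase Hausdorff dimension.

Let $N_\varepsilon(Z)$ be the open $\varepsilon$-neighbourhood of $Z$.

**Definition.** A set $Z\subset X$ is a *carrier* if, for every $\varepsilon>0$, some $A\in\mathscr A$ satisfies
$$\sup_Af<c+\varepsilon\qquad\text{and}\qquad\sup_{A\setminus N_\varepsilon(Z)}f<c .$$

By the definition of $c$, the empty set is not a carrier.

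**Lemma 3.** *$K$ is a carrier.*

*Proof.* Fix $\varepsilon>0$. For $\kappa>0$ put $M=\gamma+\kappa$, and consider the closed set
$$R=\big\{y:\ |f(y)-c|\le\kappa,\ \operatorname{dist}(y,\{G\le M\})\le\kappa\big\}\setminus N_{\varepsilon/2}(K).$$
For small $\kappa$ we have $\|Df\|>\kappa$ on $R$. Otherwise, letting $\kappa\to0$, we would get a Palais–Smale sequence outside $N_{\varepsilon/2}(K)$ with a subsequence converging to a point of $K$. Fix such a $\kappa<\min(1,\varepsilon/2)$, small enough that also $b+\sigma^2M<c$.

The width of $f+tG$ is $\beta(\sqrt{\sigma^2+t})=c+\gamma t+o(t)$. So there are $t>0$ with $tM\le\kappa^2$ and $A\in\mathscr A$ with
$$s:=\sup_A\,(f+tG)<c+tM .$$
Choose $a<c$ larger than each of $c-\kappa$, $\ s-tM$ and $b+\sigma^2M$. For $x\in\overline A$,
$$f(x)\ge a\ \Longrightarrow\ G(x)<M\ \text{ and }\ F(x)>b.\tag{3}$$
In particular, the closed set $R'=R\cap\{f\ge a\}$ misses $\overline A\cap\overline B$.

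Near each point of $R'$ there is a vector field $v$, constant in a chart, with $\|v\|<1$ and $Df\cdot v<-\kappa$. A locally Lipschitz partition of unity therefore gives a locally Lipschitz field $\xi$ with
$$\|\xi\|\le1,\qquad Df\cdot\xi\le0,\qquad Df\cdot \xi\le-\kappa\ \text{ on }R',\qquad \xi=0\ \text{ on }\overline A\cap\overline B .$$
Let $\phi$ be its time-$\kappa$ flow. Then $\phi(A)\in\mathscr A$ by (D), and $\sup_{\phi(A)}f\le s<c+\varepsilon$.

Suppose that $x\in A$, $\phi(x)\notin N_\varepsilon(K)$ and $f(\phi(x))\ge a$. The trajectory from $x$ to $\phi(x)$ has length at most $\kappa$ and satisfies $a\le f\le s$. By (3) it starts in $\{G<M\}$. Hence it lies in $R'$, and
$$f(\phi(x))\le s-\kappa^2\le s-tM<a,$$
a contradiction. Thus $f<a<c$ on $\phi(A)\setminus N_\varepsilon(K)$. ∎

The next lemma is proved in Section 3. It says that near a point of the wrong index, every competitor can be lowered by a definite amount.

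**Lemma 4.** *Suppose that $x_0\in K$ violates (2). Then $x_0$ has a neighbourhood $U$ such that, for every $\varepsilon>0$, there is $\delta>0$ with the following property. For all $A\in\mathscr A$ and $\eta>0$, there is $A'\in\mathscr A$ such that every $y\in A'$ has a "parent" $x\in A$ with*
$$\operatorname{dist}(x,y)<\varepsilon,\qquad f(y)\le f(x)+2\eta-\delta\,\mathbf 1_U(y).\tag{4}$$

*Proof of Theorem 1.* Let $x_0\in K$ violate (2). Let $U'$ be an open metric ball centred at $x_0$ whose double lies in $U$. We claim:
$$\text{if $Z$ is a carrier, then so is $Z\setminus U'$.}$$

Let $\varepsilon$ be so small that $N_{2\varepsilon}(U')\subset U$. Take $\delta$ from Lemma 4; we may assume $\delta\le\varepsilon$. Since $Z$ is a carrier, we can choose $A\in\mathscr A$, and then $\eta>0$, such that
$$\sup_Af+2\eta<c+\delta,\qquad \sup_{A\setminus N_\varepsilon(Z)}f+2\eta<c .$$
Lemma 4 gives $A'\in\mathscr A$ with $\sup_{A'}f<c+\varepsilon$. For $y\in A'\setminus N_{2\varepsilon}(Z\setminus U')$ there are two possibilities.

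* If $y\in N_{2\varepsilon}(U')\subset U$, then $f(y)\le\sup_Af+2\eta-\delta<c$.
* Otherwise $y\notin N_{2\varepsilon}(Z)$. Its parent then lies outside $N_\varepsilon(Z)$, so $f(y)\le\sup_{A\setminus N_\varepsilon(Z)}f+2\eta<c$.

Both bounds are independent of $y$, which proves the claim.

If no point of $K$ satisfied (2), finitely many such balls $U'$ would cover $K$. Removing them one at a time from the carrier $K$ would show that $\emptyset$ is a carrier. This is impossible. ∎

## 3. Proof of Lemma 4

In each of the two cases below we choose a chart centred at $x_0$, with values in a Banach space $E$, and a constant $\mu>0$. The following notation is then common to both cases.

Take $r>0$ so small that $\Omega=\{\|x\|\le4r\}$ is a ball as in [P1], misses $\overline B$, and satisfies the estimates stated in the relevant case. Put $U=\{\|x\|<r\}$. Let $\chi:X\to[0,1]$ be locally Lipschitz, equal to $1$ on $\{\|x\|\le2r\}$ and to $0$ outside $\{\|x\|<3r\}$.

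Given $\varepsilon$, choose $0<\rho\le\min(1,r/2)$ such that $\operatorname{dist}(x,y)<\varepsilon/2$ whenever $x,y\in\Omega$ and $\|x-y\|\le2\rho$. Set
$$\delta=\mu\rho^2 .$$

### Case 1: $\operatorname{Ind}(x_0)>d$, and the type is not II

In any $C^2$ chart, choose a subspace $V\subset E$ of dimension $d+1$ on which $D^2f(0)$ is negative definite. Give $V$ a Euclidean norm $|\cdot|\ge\|\cdot\|$. For small $\mu$ and $r$,
$$D^2f(x)(v,v)\le-2\mu|v|^2\qquad(x\in\Omega,\ v\in V),$$
and the partial gradient $p:\Omega\to V$, defined by $\langle p(x),v\rangle=Df(x)v$, is Lipschitz.

For $x\in\Omega$ and $u\in V\setminus\{0\}$ with $|u-p(x)|\le\eta$, put
$$\Phi(x,u)=x-\rho\,\chi(x)\,\frac u{|u|}.$$
Since $\langle p(x),u/|u|\rangle\ge-\eta$, Taylor's formula gives $f(\Phi(x,u))\le f(x)+\eta-\delta\chi(x)^2$. If $\Phi(x,u)\in U$, then $\chi(x)=1$. So $y=\Phi(x,u)$ satisfies
$$\operatorname{dist}(x,y)<\varepsilon/2,\qquad f(y)\le f(x)+\eta-\delta\,\mathbf 1_U(y).\tag{5}$$
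It remains to choose $u\neq0$ continuously along the competitor. This is possible because $\dim V>d$.

**Types I, IV and V.** Consider the open neighbourhood of $A$
$$O=\bigcup_{x\in A}\{y:\ \operatorname{dist}(x,y)<\varepsilon/2,\ f(y)<f(x)+\eta\}.$$
There are a compact metric space $P$ with $\mathcal H^{d+1}(P)=0$ and a continuous map $g:P\to O$ with the following property. Every $g':P\to X$ homotopic to $g$ rel $g^{-1}(B)$ yields a member $A'=g'(P)$, or $A'=g'(P)\cup B$ in type IV.

* In type I, take the map that defines $A$.
* In type IV, represent $\alpha$ by a relative singular cycle in $(A,B)$. Its simplices and their faces form a finite $d$-dimensional $\Delta$-complex $P$. Let $g$ be the tautological map.
* In type V, take maps $O\xrightarrow{j}L\xrightarrow{g}O$ as in [P2]. The compact set $j(A)$ lies in a finite subcomplex $L_0$, and $g^*\alpha\ne0$ on $L_0$ because $\alpha|_A\ne0$. Let $P$ be the $d$-skeleton of $L_0$. Since $H^d(L_0,P)=0$, we still have $g^*\alpha\neq0$ on $P$.

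On the compact set $g^{-1}(\Omega)$, approximate $p\circ g$ within $\eta/2$ by a Lipschitz map into $V$. Its image has measure zero. Subtracting a vector of length less than $\eta/2$ outside this image, we get a continuous map $u$ with
$$u\ne0,\qquad |u-p\circ g|\le\eta.$$
Put $g'=\Phi(g,u)$ on $g^{-1}(\Omega)$ and $g'=g$ elsewhere. Shrinking $\rho$ to $0$ gives a homotopy to $g$ rel $g^{-1}(B)$. The resulting member $A'$ satisfies (4), by (5) and the definition of $O$. In type IV, the points of $B$ are their own parents.

**Type III.** The set $p(A\cap\Omega)$ has measure zero. Choose $q\in V$ outside it with $|q|\le\eta$. The closed set $S=\{\|x\|\le3r,\ p(x)=q\}$ misses $A\cup\overline B$. On $X\setminus S$, define
$$\phi(x)=\Phi(x,p(x)-q)\ \text{ if }\chi(x)\ne0,\qquad\phi(x)=x\ \text{ otherwise}.$$
This map is locally Lipschitz. So $A'=\phi(A)$ has Hausdorff dimension less than $d+1$, and it satisfies (4) by (5).

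Let $i$ be an index for which $A$ is a member, and let $h$ be an $i$-test map. Take a continuous $\theta:X\to[0,1]$ that equals $1$ on $\overline B$ and vanishes exactly on $S$. The map $h\circ\phi$ is bounded near each point of $S$, because $\phi(x)-x$ stays in a compact subset of $V$. Hence $\theta\cdot(h\circ\phi)$, extended by zero, is an $i$-test map. It has a zero on $A$, so $h$ has a zero on $A'$. Thus $A'\in\mathscr A$.

### Case 2: $m:=\operatorname{Ind}^*(x_0)<d$, and the type is not I

In a $C^2$ chart, write $E=\mathbb R^m\times W$ with $D^2f(0)$ coercive on $W$. Use the norm $\max(|v|_\infty,\|w\|)$. The form $D^2f(0)$ is an inner product inducing the topology of $W$, so it defines an isomorphism $W\to W^*$.

By the implicit function theorem, there is a $C^1$ map $\psi$ near $0$ with $\psi(0)=0$ and $D_wf(v,\psi(v))=0$. Replace the coordinate $w$ by $w-\psi(v)$. In this $C^1$ chart $f$ is still $C^2$ in $w$, and for small $\mu$ and $r$,
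$$D_wf(v,0)=0,\qquad D_w^2f\ge2\mu\|\cdot\|^2\qquad\text{on }\Omega .$$
Therefore, inside $\Omega$, for unit vectors $e\in W$ and $\tau\ge0$,
$$\tfrac{d}{d\tau}f(v,\tau e)\ge2\mu\tau .\tag{6}$$

Move each point a distance $\rho\chi$ towards $\{w=0\}$, stopping if it arrives:
$$\phi(v,w)=\Big(v,\ \Big(1-\frac{\rho\,\chi(v,w)}{\|w\|}\Big)_{+}w\Big),\qquad \phi(v,0)=(v,0).$$
Extended by the identity, $\phi$ satisfies the hypotheses of (D), and $f\circ\phi\le f$ by (6). Put
$$T=\{|v|_\infty<2r,\ \|w\|<\rho\},\qquad \Sigma=[-2r,2r]^m\times\{0\},\qquad A_0=\phi(A\setminus T).$$
Integrating (6) gives
$$f(\phi(x))\le f(x)-\delta\qquad\text{if }\|x\|<2r\text{ and }x\notin T.\tag{7}$$
Since $\phi(T)\subset\Sigma$, we have $A_0\cup\Sigma=\phi(A)\cup\Sigma$. This set belongs to $\mathscr A$, because adding the compact $m$-dimensional set $\Sigma$ preserves membership in types II–V.

Subdivide $\Sigma$ into a grid of closed cubes of diameter less than $\rho$, on each of which $f$ oscillates by less than $\eta$. Let $Q$ be the union of the cubes that meet $\overline{A_0}$, and set
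$$A'=A_0\cup Q .$$

*The set $A'$ satisfies (4).* Let $y\in A'$. There is $x\in A\setminus T$ such that either $y=\phi(x)$, or $\|y-\phi(x)\|<\rho$ and $f(y)<f(\phi(x))+\eta$. In both cases $\operatorname{dist}(x,y)<\varepsilon$ and $f(y)\le f(x)+\eta$. If $y\in U$, then $\|x\|<r+2\rho\le2r$, and (7) supplies the gain $\delta$.

*The set $A'$ belongs to $\mathscr A$.* The member $A_0\cup\Sigma$ is obtained from $A'$ by attaching the cells of $\Sigma$ not in $Q$. All of them have dimension less than $d$.

In types IV and V, the pair $(A_0\cup\Sigma,A')$ therefore has zero homology and cohomology in degree $d$. So $H_d(A',B)\to H_d(A_0\cup\Sigma,B)$ is surjective and $H^d(A_0\cup\Sigma)\to H^d(A')$ is injective. Hence $A'\in\mathscr A$.

In types II and III, let $i$ be an index for which $A_0\cup\Sigma$ is a member. Suppose that an $i$-test map $h$ has no zero on $A'$. Since $\mathbb R^d\setminus\{0\}$ is $(d-2)$-connected, $h|_Q$ extends cell by cell to a map $\Sigma\to\mathbb R^d\setminus\{0\}$. The closed set $\overline{A_0}\cup\overline B$ meets $\Sigma$ only inside $Q$. We may thus glue this extension to $h|_{\overline{A_0}\cup\overline B}$ and apply Tietze's theorem. The result is an $i$-test map with no zero on $A_0\cup\Sigma$, a contradiction. The dimension condition in type III passes to subsets. ∎

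## 4. Proof of Corollary 2

**Lemma 5.** *Under (Fr), at every critical point $x$ we have $T_xY=T_xX$, with equivalent norms, and $\operatorname{Ind}^*(x)=\operatorname{Ind}(x)+\operatorname{Null}(x)$.*

*Proof.* Put $H=T_xY$ and $E=T_xX$. Let $\Lambda$ be the self-adjoint Fredholm operator representing the Hessian on $H$. The Hessian is bounded on $E$, so $\|\Lambda v\|_H\le C\|v\|_E$. For $v\in(\ker\Lambda)^\perp$, the Fredholm property then gives
$$\|v\|_H\le C'\|\Lambda v\|_H\le CC'\|v\|_E .$$
Thus $(\ker\Lambda)^\perp$ is closed in $E$. So is $H$, since $\ker\Lambda$ is finite-dimensional. By density $H=E$, and the norms are equivalent by the open mapping theorem.

The spectrum of $\Lambda$ does not accumulate at $0$. Hence the Hessian is coercive on the positive spectral subspace, which has codimension $\operatorname{Ind}+\operatorname{Null}$, and it is nonpositive on the orthogonal complement. ∎

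Put $\omega(\sigma)=(\sigma\log\frac1\sigma\log\log\frac1\sigma)^{-1}$. Since $\beta$ is finite and nondecreasing, $\beta'$ exists almost everywhere and is integrable near $0$. The function $\omega$ is not integrable near $0$. Hence there are points of differentiability $\sigma_k\downarrow0$ with $\beta'(\sigma_k)\le\omega(\sigma_k)$. For finitely many families, apply this argument to the sum of the derivatives.

Now $\sigma_k\beta'(\sigma_k)\to0$ and $\beta(\sigma_k)\ge\beta(0)>0$. So (NT) gives (1) for large $k$, and (PS) applies at level $\beta(\sigma_k)$. Theorem 1 and Lemma 5 finish the proof. ∎

**Remark.** By Lemma 5, (Fr) cannot hold at a critical point if $X$ is modelled on a space not isomorphic to a Hilbert space, such as $W^{2,4}$. On such manifolds $\operatorname{Ind}^*=\infty$, so our lower bound is vacuous. The upper bound $\operatorname{Ind}\le d$ of Theorem 1 applies unchanged.

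## 5. The printed formulation in [M]

This section is not used above.

### Necessary corrections

In the following examples $G=0$ and $d=1$. They are finite-dimensional, so the Fredholm condition is automatic.

1. **The nullity cannot be omitted.** For dual families, [M, Theorem 1.1] prints $\operatorname{Ind}\ge d$, whereas its introduction and proof give $\operatorname{Ind}+\operatorname{Null}\ge d$. Take $X=\mathbb R$, $F=(1-x^4)^2$, and test maps with $h(\pm1)=\pm1$. The width is $1$. The only critical point at that level is $0$, which has index $0$.

2. **Type I must be defined by maps.** We used the definition from the introduction of [M], which is also the one its proof uses. The axioms (A1)–(A3) of [M, §2.2] do not suffice on their own. By a Peano curve, they make $\{S^2\}$ a one-dimensional family in $X=S^2$. For $F=2+x_3$, the only critical point at the min-max level has index $2$.

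3. **Completeness, and a link between $X$ and $Y$, are needed.** Let $F=1+|x|^2$ and $Y=\mathbb R^2\setminus\{(1,0)\}$. Consider the loops in $Y$ based at $0$ that wind once around $(1,0)$. Their width is $2$, which is not a critical value. Taking $X=Y$ with the Euclidean metric shows that completeness is needed. Taking $X=\mathbb R^2$, with any complete metric on $Y$, shows that (PS) on $X$ does not by itself control families in $Y$.

### Families in $Y$

There are two natural ways to supply the missing link. The first is what the reduction to $Y$ in [M, Remark 4.3] uses. The second describes the usual pairs of manifolds of maps.

**Proposition 6.** *Assume (PS), (Fr) and (NT), where $Y$ is a $C^2$ Finsler–Hilbert manifold with $C^2$ inclusion in $X$, and $\mathscr A$ is a family of type I–V in $Y$ with finite widths. The conclusion of Corollary 2 holds in each of the following situations.*

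* **(a)** *$Y$ is complete, and Palais–Smale sequences of $F_\sigma|_Y$ at positive levels are Palais–Smale sequences in $X$.*
* **(b)** *The members of $\mathscr A$ are compact. There is a Hilbert space $H$, continuously and densely embedded in the model space $E$, and $X$ is covered by charts that identify $Y$, as a manifold, with the trace of $H$.*

*Proof.* (a) A Palais–Smale sequence of $F_\sigma|_Y$ at a positive level has a subsequence converging in $X$ to a critical point $x\in Y$. By Lemma 5 and the inverse function theorem, the inclusion is a local diffeomorphism at $x$. Since it is injective, the subsequence converges in $Y$. So (PS) holds on $Y$, with the same critical points at positive levels and the same Hessians. Apply Theorem 1 to $Y$, as in Section 4.

(b) If some $F_\sigma$ with $\sigma>0$ has a critical point, Lemma 5 gives $H=E$. Then $Y=X$, and Corollary 2 applies.

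Suppose there is no critical point. Choose $\sigma$ as in Section 4 and run the construction of Lemma 3 with $K=\emptyset$. It gives $A\in\mathscr A$ and a field $\xi$ whose time-$\kappa$ flow $\phi$ takes $A$ into $\{f<c\}$. This field is a locally finite sum $\sum\theta_jv_j$, where each $\theta_j$ vanishes on $\overline A\cap\overline B$ and each $v_j$ is constant in one of the given charts. By density we may take $v_j\in H$. The flow $\phi^j$ of $\theta_jv_j$ then moves points along lines parallel to $v_j$, so it restricts to a locally Lipschitz flow on $Y$.

Only finitely many summands, say those with $j\le k$, are nonzero near the compact set swept out by $A$. By the Lie product formula,
$$(\phi^1_{\kappa/n}\circ\dots\circ\phi^k_{\kappa/n})^n\longrightarrow\phi$$
uniformly on $A$ in the distance of $X$. Indeed, one step has error $O(n^{-2})$, and Gronwall's inequality applies. For large $n$, property (D) in $Y$ therefore gives a compact member of $\mathscr A$ contained in $\{f<c\}$. This contradicts the definition of $c$. ∎

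## References

[BCJS] J. Borthwick, X. Chang, L. Jeanjean, N. Soave, *Bounded Palais–Smale sequences with Morse type information for some constrained functionals*, arXiv:2210.12626.

[CZ] D. R. Cheng, X. Zhou, *Existence of constant mean curvature 2-spheres in Riemannian 3-spheres*, arXiv:2012.13379.

[FG] G. Fang, N. Ghoussoub, *Morse-type information on Palais–Smale sequences obtained by min-max principles*, Comm. Pure Appl. Math. 47 (1994).

[GZ] R. Gao, M. Zhu, *Existence of disks with prescribed mean curvature and contact angle in arbitrary codimension*, arXiv:2609.28410.

[Gh] N. Ghoussoub, *Duality and Perturbation Methods in Critical Point Theory*, Cambridge University Press, 1993.

[J] L. Jeanjean, *On the existence of bounded Palais–Smale sequences and application to a Landesman–Lazer-type problem set on $\mathbb R^N$*, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999).

[LS] A. C. Lazer, S. Solimini, *Nontrivial solutions of operator equations and Morse indices of critical points of min-max type*, Nonlinear Anal. 12 (1988).

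[M] A. Michelat, *On the Morse index of critical points in the viscosity method*, arXiv:1806.09578.

[MN] F. C. Marques, A. Neves, *Morse index and multiplicity of min-max minimal hypersurfaces*, arXiv:1512.06460.

[MR] A. Michelat, T. Rivière, *A viscosity method for the min-max construction of closed geodesics*, arXiv:1511.04545.

[P1] R. S. Palais, *Lusternik–Schnirelman theory on Banach manifolds*, Topology 5 (1966), 115–132.

[P2] R. S. Palais, *Homotopy theory of infinite dimensional manifolds*, Topology 5 (1966), 1–16.

[So] S. Solimini, *Morse index estimates in min-max theorems*, Manuscripta Math. 63 (1989).

[St] M. Struwe, *The existence of surfaces of constant mean curvature with free boundaries*, Acta Math. 160 (1988).

[V] C. Viterbo, *Indice de Morse des points critiques obtenus par minimax*, Ann. Inst. H. Poincaré Anal. Non Linéaire 5 (1988).
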